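\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{On the approximability of optimal ordering\\ in the optimal stopping problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A player inspects independent random variables $X_1,\ldots,X_n$ with known distributions, in an order of her choice, and earns the value at which she stops. Agrawal, Sethuraman and Zhang proved that finding the best order is NP-hard. They gave an FPTAS for $3$-point distributions with a common right endpoint, and asked whether one exists for $k$-point distributions with $k$ constant. We show that, unless $\mathrm{P}=\mathrm{NP}$, the answer is no already for $k=3$: the problem is strongly NP-hard, and it is NP-hard to approximate within a factor of $1-c/n^2$ for some constant $c>0$. The same holds when every variable takes values in $\{0,1,2,3,4\}$. We then determine the time needed for a $(1-\eps)$-approximation, up to logarithmic factors in the exponent. For arbitrary finite supports we give a deterministic algorithm that runs in time $\exp(\tilde O(\eps^{-1/2}))$ times a polynomial in the input length, where the best earlier bound was $\exp(\tilde O(\eps^{-2}))$. Under the Exponential Time Hypothesis the exponent $1/2$ is optimal, even for $3$-point distributions.
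\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a player has $n$ independent random variables $X_1,\ldots,X_n$ in front of her and knows their distributions. She looks at them one at a time. Each time she sees a value, she must take it and leave, or give it up for good. Once the order of inspection is fixed, backward induction gives the rule that maximizes her expected reward. The \emph{optimal ordering problem} asks for the order in which this reward is largest. An employer faces it when scheduling interviews, and a seller faces a close relative when deciding which buyer to approach first.

Agrawal, Sethuraman and Zhang~\cite{ASZ} established the basic facts about the complexity of this problem. It is solvable in quadratic time for $2$-point distributions, and it is NP-hard for $3$-point distributions with supports $\{0,m_i,1\}$. Their hard instances are nevertheless easy to approximate, because the same paper gives a fully polynomial time approximation scheme (FPTAS) for supports $\{a_i,m_i,1\}$. They left open whether an FPTAS exists for $k$-point distributions with $k$ constant.

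Subsequent progress has been algorithmic. Segev and Singla~\cite{SS} and Liu et al.~\cite{LPPSS} found efficient polynomial time approximation schemes (EPTAS) for general distributions. The latter scheme computes a $(1-\eps)$-approximation in time $\exp(\tilde O(\eps^{-2}))\poly(n)$, where $\tilde O$ hides powers of $\log(1/\eps)$. To our knowledge this is the best published bound, and no hardness of approximation was known for any class of distributions. Two questions therefore remained. Is a superpolynomial dependence on $1/\eps$ necessary? If it is, how fast must it grow?

\paragraph{Our contributions.} We answer the first question, and we answer the second up to logarithmic factors in the exponent. Below, $|I|$ is the length of the input.

\begin{itemize}
\item {\bf Strong NP-hardness and no FPTAS (Theorem~\ref{th:hard} in \S\ref{sec:hard}).} It is NP-hard to approximate the optimal ordering within a factor of $1-c/n^2$, even if all numbers are written in unary. This holds for supports $\{0,m_i,b_i\}$, for supports $\{0,m_i,3,4\}$, and for the single fixed support $\{0,1,2,3,4\}$. So, unless $\mathrm P=\mathrm{NP}$, the FPTAS of~\cite{ASZ} survives neither freeing the right endpoint nor adding one common support point.
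\item {\bf Lower bound on the running time (Theorem~\ref{th:eth} in \S\ref{sec:hard}).} For each of these three families, the Exponential Time Hypothesis (ETH) excludes approximation schemes with running time $\exp(O(\eps^{-1/2}/\log^{C}(1/\eps)))\poly(|I|)$, for some constant $C$. Its gap version excludes $\exp(o(\eps^{-1/2}))\poly(|I|)$.
\item {\bf A matching EPTAS (Theorem~\ref{th:alg} in \S\ref{sec:alg}).} With no restriction on the support sizes, a $(1-\eps)$-approximation can be found deterministically in time $\exp(O(\eps^{-1/2}\log^4(1/\eps)))\poly(|I|)$.
\end{itemize}

The square root has the same source in both bounds. The reward can be written as a smooth concave function of a monotone \emph{profile}, to which each variable adds one step. If the linear term of this function is kept fixed, an error of $\delta$ in the profile costs about $\delta^2$. Our reduction builds $n$ variables, each with two choices of a step of height about $1/n$, such that the linear term is the same for all choices. The quadratic term, of order $1/n^2$, then counts violated constraints. Our algorithm guesses the $\tilde O(\eps^{-1/2})$ steps that are higher than about $\sqrt\eps$. It rounds the others from a fractional solution without decreasing the linear term.

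\subsection{Related Work}

\noindent\textbf{Optimal ordering.} Hill~\cite{Hill} showed that the player gains nothing by choosing the order adaptively, and Hill and Hordijk~\cite{HH} found optimal orders for particular families of distributions. The work closest to our hardness results is~\cite{ASZ}. Its reduction from \textsc{Subset Product} uses the strict concavity of the reward in one parameter to enforce one equation. We borrow that idea and enforce linearly many equations at once. The FPTAS of~\cite{ASZ} is sometimes quoted as covering all $3$-point distributions, but it assumes a common right endpoint. Kawase, Makino and Seimi~\cite{KMS} prove inapproximability for ordering compositions of general piecewise linear functions. That result does not apply to the special maps $v\mapsto E[\max(X,v)]$, for which approximation schemes exist.

\smallskip
\noindent\textbf{Approximation schemes.} Before the two EPTASs mentioned above, Chakraborty et al.~\cite{CEGMM} gave a PTAS for sequential posted pricing, and Fu, Li and Xu~\cite{FLX} gave one for a class of stochastic dynamic programs that includes the committed Pandora's box problem. The work closest to our algorithm is that of Liu et al.~\cite{LPPSS}. They guess how a few large variables are used, solve a concave program for the rest, and round it randomly. We keep this outline. Our gain comes from a second-order analysis, together with deterministic rounding in the manner of Beck and Fiala~\cite{BF} and Karp et al.~\cite{KLRTVV}.

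\smallskip
\noindent\textbf{Load balancing and lower bounds.} Our intermediate problem is an exact version of graph balancing, and its gadget adapts the known hardness proofs for that problem~\cite{AJMOZ,EKS}. The use of ETH to bound the running time of approximation schemes goes back to Marx~\cite{Marx}. Chen, Tao and Verschae~\cite{CTV} obtained an essentially tight $\exp(\tilde O(\eps^{-1/2}))$ bound for a different problem with a smooth objective, namely $\ell_q$-norm load balancing on identical machines.

\smallskip
\noindent\textbf{Prophet inequalities.} A separate line of work compares the player with $E[\max_i X_i]$. Every order earns at least half of this benchmark~\cite{KS,SC}, and Peng and Tang~\cite{PT} recently showed that a well-chosen order earns more than $0.745$ of it. Our benchmark is the best order itself. For uniformly random arrivals, Teng and Yang~\cite{TY} show that computing an exactly optimal policy is \#P-hard.

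\section{Preliminaries}\label{sec:prelim}

An instance lists the finitely many values of each $X_i$ and their probabilities, as rational numbers. A negative value is never taken, so we assume $X_i\ge0$. For a permutation $\sigma$, the optimal expected reward is $V_\sigma:=V_\sigma(1)$, where
\begin{equation}\label{eq:dp}
V_\sigma(n+1)=0,\qquad V_\sigma(j)=E[\max(X_{\sigma(j)},V_\sigma(j+1))].
\end{equation}
It can be computed exactly in polynomial time. We write $\OPT:=\max_\sigma V_\sigma$, and call $\sigma$ a \emph{$(1-\eps)$-approximation} if $V_\sigma\ge(1-\eps)\OPT$. The prophet inequality~\cite{KS,SC} states that $V_\sigma\ge\frac12E[\max_iX_i]$ for every $\sigma$. In particular $V_\sigma\ge\frac12\OPT$. Finally, let
\[
g_i(v):=E[(X_i-v)^+],\qquad\text{so that}\qquad E[\max(X_i,v)]=v+g_i(v).
\]

\paragraph{From orderings to selections.} It will be convenient to decide first how each variable is used, and to read off the order afterwards.

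\begin{definition}[Pairs]\label{def:pair}
A pair $(p,r)\in[0,1]\times[0,\infty)$ is \emph{admissible} for $X_i$ if $p(r-v)\le g_i(v)$ for all $v\ge0$. A \emph{threshold pair} of $X_i$ is a pair
$\big(\Pr(X_i>\theta),\,E[X_i\mid X_i>\theta]\big)$
with $\theta\ge0$; it is read as $(0,0)$ if $\Pr(X_i>\theta)=0$. The \emph{weight} of $(p,r)$ is $-\ln(1-p)$.
\end{definition}

Threshold pairs are admissible, because $p(r-v)=E[(X_i-v)\mathbf 1\{X_i>\theta\}]\le g_i(v)$.

\begin{definition}[Selections]\label{def:sel}
A \emph{selection} consists of one pair $(p_i,r_i)$ for each $i$. Its \emph{value} is $M:=E[\max_iY_i]$, where the $Y_i$ are independent and $Y_i$ equals $r_i$ with probability $p_i$ and $0$ otherwise.
\end{definition}

If $w_i$ is the weight of $(p_i,r_i)$, then integrating the tail of $\max_iY_i$ gives
\begin{equation}\label{eq:profile}
M=\int_0^\infty\big(1-e^{-W(t)}\big)\,dt,\qquad W(t):=\sum_{i:\,r_i>t}w_i .
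\end{equation}
We call $W$ the \emph{profile} of the selection. The next lemma is a routine extension of the observation in~\cite{ASZ} that variables with supports $\{0,b_i\}$ should be sorted by $b_i$. The same view is standard in posted pricing~\cite{CEGMM}.

\begin{lemma}\label{lem:sel}
(a) If a selection consists of admissible pairs and $\sigma$ lists the variables by weakly decreasing $r_i$, then $V_\sigma\ge M$. (b) Some selection of threshold pairs has value $M=\OPT$.
\end{lemma}
\begin{proof}
(a) Admissibility gives $E[\max(Y_i,v)]=v+p_i(r_i-v)^+\le E[\max(X_i,v)]$ for all $v\ge0$, and both sides are nondecreasing in $v$. By backward induction in~\eqref{eq:dp}, $V_\sigma$ is at least the optimal reward from the $Y_i$ in the order $\sigma$. In that order, stopping at the first nonzero value earns $\max_iY_i$.

(b) Let $\sigma$ be optimal, and give $X_{\sigma(j)}$ its threshold pair $(p,r)$ for $\theta=V_\sigma(j+1)$. Then $V_\sigma(j)=pr+(1-p)V_\sigma(j+1)$. Thus $V_\sigma$ is the expectation of the first nonzero $Y_i$ in the order $\sigma$ (or of $0$ if there is none), which is at most $M$. Part (a) gives $M\le\OPT$.
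\end{proof}

\paragraph{Complexity assumptions.} Call a 3-CNF formula \emph{$\gamma$-unsatisfiable} if every assignment falsifies at least a $\gamma$ fraction of its clauses. ETH, together with the sparsification lemma~\cite{IPZ}, implies that satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$. Gap-ETH~\cite{Din16,MR} asserts that, for some $\gamma>0$, satisfiable formulas with $m$ clauses cannot be told apart from $\gamma$-unsatisfiable ones in time $2^{o(m)}$. We use two published polynomial time reductions between 3-CNF formulas. Both map satisfiable formulas to satisfiable formulas.
\begin{itemize}
\item[(R1)] \emph{Quasi-linear PCP}~\cite{Din07,BS}. There are constants $a,\gamma>0$ and a reduction that turns $m$ clauses into $O(m\log^am)$ clauses and maps unsatisfiable formulas to $\gamma$-unsatisfiable ones.
\item[(R2)] \emph{Bounding occurrences}~\cite{PY}. For each $\gamma>0$ there are constants $\gamma',\Delta>0$ and a reduction that turns $m$ clauses into $O(m)$ clauses, with each variable occurring at most $\Delta$ times, and maps $\gamma$-unsatisfiable formulas to $\gamma'$-unsatisfiable ones.
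\end{itemize}

\section{Hardness of approximating the optimal ordering}\label{sec:hard}

We consider three families of instances, all with values in $[0,4]$:
\begin{itemize}
\item[(A)] each $X_i$ takes values in a set $\{0,m_i,b_i\}$;
\item[(B)] each $X_i$ takes values in a set $\{0,m_i,3,4\}$;
\item[(C)] each $X_i$ takes values in $\{0,1,2,3,4\}$.
\end{itemize}

\begin{theorem}\label{th:hard}
There is a constant $c>0$ such that, for each of the families (A), (B) and (C), it is NP-hard to find a $(1-c/n^2)$-approximation on instances with $n$ variables. This remains true if all values and probabilities are multiples of $1/Q$ for an integer $Q=O(n^3)$. Hence on each family the optimal ordering problem is strongly NP-hard, and it has no FPTAS unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

\begin{theorem}\label{th:eth}
There is a constant $C$ such that the following holds for each of the three families. Under ETH, no algorithm finds a $(1-\eps)$-approximation, for all $\eps\in(0,\frac12]$, in time
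\[
\exp\!\big(O(\eps^{-1/2}/\log^C(1/\eps))\big)\,\poly(|I|).
\]
Under Gap-ETH, no algorithm does so in time $\exp(o(\eps^{-1/2}))\,\poly(|I|)$.
\end{theorem}

Both theorems come from one reduction, which passes through the following problem.

\begin{problem}[\textsc{Exact Orientation}]
We are given a bipartite multigraph with \emph{low} vertices $1,\ldots,\ell$ and \emph{high} vertices $\ell+1,\ldots,L$. Each edge $e$ has an integer size $s_e\ge1$ and each vertex $j$ has an integer target $d_j\ge0$, with $\sum_jd_j=\sum_es_e=:S$. An \emph{orientation} gives each edge to one of its two ends. The load $\lambda_j$ is the total size of the edges given to $j$, and $j$ is \emph{wrong} if $\lambda_j\ne d_j$. Is there an orientation with no wrong vertex?
\end{problem}

\begin{prop}\label{prop:orient}
For all constants $\gamma,\Delta>0$ there are a rational constant $\beta\in(0,1]$ and a polynomial time reduction with the following properties. Its input is a 3-CNF formula with $\mu$ clauses in which each variable occurs at most $\Delta$ times. Its output is an instance of \textsc{Exact Orientation} with between $\mu$ and $O(\mu)$ edges, in which $S$ is at most twice the number of edges. If the formula is satisfiable, some orientation has no wrong vertex. If it is $\gamma$-unsatisfiable, every orientation has at least $\beta L$ wrong vertices.
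\end{prop}

The proof is a gadget construction, given in Appendix~\ref{app:orient}. The main step is to express \textsc{Exact Orientation} as an ordering problem. For the moment we allow irrational numbers.

\begin{prop}\label{prop:embed}
There is a rational constant $\omega>0$ with the following property. Given an instance of \textsc{Exact Orientation} and one of the families (A)--(C), the construction below gives a number $\Theta$ and an instance in that family, with one variable per edge and one further variable, such that:
\begin{itemize}
\item[(i)] if some orientation has no wrong vertex, then $\OPT\ge\Theta$;
\item[(ii)] if every orientation has at least $\beta L$ wrong vertices, $0<\beta\le1$, then $\OPT\le\Theta-\dfrac{\beta\omega^3}{64S^2}$.
\end{itemize}
\end{prop}

\paragraph{The construction.} The constant $\omega\le1/6$ is fixed in Claim~\ref{cl:pairs}. The notation $O(\omega)$ hides only absolute constants, which do not depend on the instance. Put $\eta:=\omega/S$.

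The further variable $X_0$ equals $3$ with probability $5/6$ and $0$ otherwise. For $t\ge0$,
\begin{equation}\label{eq:phi}
E[\max(X_0,t)]=\tfrac52+\varphi(t),\qquad\text{where }\varphi(t):=\max\big(\tfrac t6,\ t-\tfrac52\big).
\end{equation}
The function $\varphi$ is an increasing bijection of $[0,\infty)$. Its inverse is $6$-Lipschitz, and $\varphi(9/4)=3/8$ and $\varphi(7/2)=1$.

Give each vertex a \emph{price}
\[
\Phi_j:=\begin{cases}3/8+\omega j/L,& j\text{ low},\\ 1+\omega j/L,& j\text{ high},\end{cases}
\]
and let $\Phi_0:=0$. Then $3/8\le\Phi_j\le2$ and $\Phi_j-\Phi_{j-1}\ge\omega/L$ for $1\le j\le L$. With $z_0:=0$, define
\begin{equation}\label{eq:levels}
U_j:=\eta\sum_{k\ge j}\frac{d_k}{\Phi_k},\qquad z_j:=z_{j-1}+(\Phi_j-\Phi_{j-1})e^{U_j},\qquad r_j:=\varphi^{-1}(z_j).
\end{equation}
We have $0\le U_j\le3\omega$, so $\Phi_j\le z_j\le e^{3\omega}\Phi_j$. It follows that
\begin{equation}\label{eq:rj}
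r_j=\tfrac94+O(\omega)\ \text{ for low }j,\qquad r_j=\tfrac72+O(\omega)\ \text{ for high }j.
\end{equation}

Now let $e$ be an edge with low end $u$ and high end $v$. For $j\in\{u,v\}$ put
\[
p_{e,j}:=1-\exp(-\eta s_e/\Phi_j).
\]
The two pairs $(p_{e,u},r_u)$ and $(p_{e,v},r_v)$ are the \emph{intended pairs} of $e$. They stand for giving $e$ to $u$ and to $v$. To realize them as threshold pairs, set
\[
q:=p_{e,v},\qquad \pi:=p_{e,u}-p_{e,v},\qquad b:=r_v,\qquad m:=\frac{p_{e,u}r_u-p_{e,v}r_v}{\pi},
\]
and let $X_e$ have the distribution in Table~\ref{tab:dist}. Families (B) and (C) arise from (A) by splitting values between neighbouring integers while keeping the mean.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cll}
\hline
Family & Nonzero values & Their probabilities\\
\hline
(A) & $m,\ b$ & $\pi,\quad q$\\
(B) & $m,\ 3,\ 4$ & $\pi,\quad q(4-b),\quad q(b-3)$\\
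(C) & $1,\ 2,\ 3,\ 4$ & $\pi(2-m),\quad \pi(m-1),\quad q(4-b),\quad q(b-3)$\\
\hline
\end{tabular}
\caption{The variable $X_e$. The remaining probability is on $0$.}
\label{tab:dist}
\end{table}

\begin{claim}\label{cl:pairs}
If $\omega$ is a small enough absolute constant, then $1<m<2$ and $3<b<4$, Table~\ref{tab:dist} defines probability distributions, and both intended pairs are threshold pairs of $X_e$. Moreover, every other threshold pair $(p,r)$ of $X_e$, of weight $w$, satisfies $w\,\varphi(r)\le0.9\,\eta s_e$.
\end{claim}
\begin{proof}
Write $x:=\eta s_e\in(0,\omega]$. Then $p_{e,u}/x=8/3+O(\omega)$ and $q/x=1+O(\omega)$, so $\pi/x=5/3+O(\omega)$. By~\eqref{eq:rj},
\[
b=\frac72+O(\omega),\qquad m=\frac{\frac83\cdot\frac94-\frac72}{5/3}+O(\omega)=\frac32+O(\omega).
\]
So for small $\omega$ the listed probabilities are positive, and their sum is $p_{e,u}<1$. In all three families, the threshold $\theta=0$ gives probability $\pi+q=p_{e,u}$ and conditional mean $(\pi m+qb)/p_{e,u}=r_u$. The threshold $\theta=2$ gives $(q,b)=(p_{e,v},r_v)$.

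Apart from these and $(0,0)$, there are at most two threshold pairs. One accepts only the value $4$, in (B) and (C). The other accepts $\{2,3,4\}$, in (C). Up to errors of $O(\omega x)$, the values $2,3,4$ have probabilities $\frac56x,\frac12x,\frac12x$. Note that $p\,\varphi(r)=\max(pr/6,\ pr-5p/2)$. Up to errors of $O(\omega x)$ we therefore get
\[
\begin{array}{llll}
\{4\}: & p=\frac12x, & pr=2x, & p\,\varphi(r)=\max\big(\frac13,\frac34\big)x=\frac34x,\\[4pt]
\{2,3,4\}: & p=\frac{11}6x, & pr=\frac{31}6x, & p\,\varphi(r)=\max\big(\frac{31}{36},\frac7{12}\big)x=\frac{31}{36}x.
\end{array}
\]
Since $w=p(1+O(\omega))$ and $31/36<0.9$, the last assertion holds for small $\omega$.
\end{proof}

Define the \emph{target profile} by $U(z):=U_j$ for $z\in[z_{j-1},z_j)$ and $U(z):=0$ for $z\ge z_L$. Let
\[
\Psi(y):=\int_0^ye^{-U(z)}\,dz,\qquad \Theta:=\frac52+\int_0^\infty\big(1-e^{-U(z)}\big)dz=\frac52+z_L-\Phi_L .
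\]
By~\eqref{eq:levels} we have $\Psi(z_j)=\Phi_j$, and clearly $\Psi(y)\le y$. Also let $\psi(t):=e^{-t}-1+t\ge0$. The next claim splits the loss against $\Theta$ into a linear part and a quadratic part.

\begin{claim}\label{cl:identity}
Consider a selection that uses $(5/6,3)$ for $X_0$ and a threshold pair $(p_e,\rho_e)$, of weight $w_e$, for each $X_e$. Put $y_e:=\varphi(\rho_e)$ and $W(z):=\sum_{e:\,y_e>z}w_e$. Then its value is
\begin{equation}\label{eq:identity}
M=\Theta-\sum_e\big(\eta s_e-w_e\Psi(y_e)\big)-\int_0^\infty e^{-U(z)}\,\psi\big(W(z)-U(z)\big)\,dz .
\end{equation}
The term $\eta s_e-w_e\Psi(y_e)$ is $0$ if the pair of $e$ is intended, and is at least $\eta/10$ otherwise.
\end{claim}
\begin{proof}
By~\eqref{eq:phi} and independence, $M=\frac52+E[\max_e\varphi(Y_e)]$. As in~\eqref{eq:profile}, this equals $\frac52+\int_0^\infty(1-e^{-W})$. Now integrate the pointwise identity
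\[
1-e^{-W}=(1-e^{-U})+e^{-U}W-e^{-U}U-e^{-U}\psi(W-U).
\]
We have $\int e^{-U}W=\sum_ew_e\Psi(y_e)$. Since $U$ is the sum over $k$ of steps of height $\eta d_k/\Phi_k$ on $[0,z_k)$, we also have
\[
\int e^{-U}U=\sum_k\frac{\eta d_k}{\Phi_k}\Psi(z_k)=\eta\sum_kd_k=\sum_e\eta s_e .
\]
This proves~\eqref{eq:identity}. The intended pair at the end $j$ has $w_e=\eta s_e/\Phi_j$ and $y_e=z_j$, so $w_e\Psi(y_e)=\eta s_e$. For any other pair, Claim~\ref{cl:pairs} gives $w_e\Psi(y_e)\le w_ey_e\le0.9\,\eta s_e$, and $s_e\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
A choice of intended pairs is the same thing as an orientation. For such a choice, $W-U$ vanishes on $[z_L,\infty)$, and on $[z_{j-1},z_j)$ it equals
\[
D_j:=\eta\sum_{k\ge j}\frac{\lambda_k-d_k}{\Phi_k}.
\]
Thus~\eqref{eq:identity} becomes
\begin{equation}\label{eq:deficit}
\Theta-M=\sum_{j=1}^L(\Phi_j-\Phi_{j-1})\,\psi(D_j).
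\end{equation}
If no vertex is wrong then $M=\Theta$, and (i) follows from Lemma~\ref{lem:sel}(a).

For (ii), by Lemma~\ref{lem:sel}(b) it is enough to bound the value of every selection of threshold pairs. The threshold pairs of $X_0$ are $(5/6,3)$ and $(0,0)$, and replacing the second by the first cannot lower the value. So Claim~\ref{cl:identity} applies. If some edge uses a pair that is not intended, then $\Theta-M\ge\eta/10\ge\beta\omega\eta^2/64$.

Otherwise~\eqref{eq:deficit} holds. Each $D_j$ is a difference of two numbers in $[0,3\omega]$, so $|D_j|\le1/2$. On this range $\psi''\ge1/2$, which gives $\psi(D_j)\ge D_j^2/4$. Put $D_{L+1}:=0$. At every wrong vertex $j$ we have $|D_j-D_{j+1}|=\eta|\lambda_j-d_j|/\Phi_j\ge\eta/2$. Therefore
\[
\Theta-M\ \ge\ \frac{\omega}{4L}\sum_{j=1}^LD_j^2\ \ge\ \frac{\omega}{16L}\sum_{j=1}^L(D_j-D_{j+1})^2\ \ge\ \frac{\omega}{16L}\cdot\beta L\cdot\frac{\eta^2}4=\frac{\beta\omega\eta^2}{64}.
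\]
Substituting $\eta=\omega/S$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Given a 3-CNF formula, apply (R1), (R2), Proposition~\ref{prop:orient} and Proposition~\ref{prop:embed}. The result has $n$ variables, and $S\le2n$. Put $\gamma_0:=\beta\omega^3/256$ and $\Gamma:=\gamma_0/n^2$. Then $\OPT\ge\Theta$ if the formula is satisfiable, and $\OPT\le\Theta-\Gamma$ if it is not.

We next make the numbers rational. Let $Q=O(n^3)$ be the least multiple of $6$ that is at least $160n/\Gamma$. Leave $X_0$ and all integer values alone. Replace each other value, and the probability of each nonzero value of each $X_e$, by a nonnegative multiple of $1/Q$ at distance at most $1/Q$. The remaining probability goes to $0$. This takes polynomial time. Indeed, the numbers are obtained from exponentials of bounded rationals by sums, products, the piecewise linear map $\varphi^{-1}$, and one division by $\pi=\Omega(1/n)$ per edge. The same applies to approximating $\Theta$. The rounded instance lies in the same family.

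For $v\ge0$, the quantity $E[\max(X_e,v)]-v$ is a sum of at most four terms $\Pr(X_e=t)(t-v)^+$. Rounding changes each term by at most $5/Q$. By Lemma~\ref{lem:perturb}, every $V_\sigma$ changes by at most $20n/Q\le\Gamma/8$.

Let $c:=\gamma_0/32$, and let $\sigma$ be a $(1-c/n^2)$-approximation for the rounded instance. Since all values are at most $4$, the ordering $\sigma$ loses at most $\Gamma/8$. Hence $V_\sigma\ge\Theta-\Gamma/4$ if the formula is satisfiable, and $V_\sigma\le\Theta-7\Gamma/8$ if it is not. Computing $V_\sigma$ exactly and $\Theta$ to within $\Gamma/8$ decides satisfiability. An FPTAS run with $\eps=c/n^2$ would supply such a $\sigma$ in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eth}]
Start with a formula with $m$ clauses. The reduction above has $n=O(m\log^am)$ and needs one call with $\eps=c/n^2$, so that $\eps^{-1/2}=O(n)$. With $C:=a+1$, an algorithm with the first running time decides satisfiability in time $\exp(O(n/\log^{a+1}n))\poly(m)=2^{o(m)}$. Under Gap-ETH we omit (R1). Then $n=O(m)$, the constants $\beta$ and $c$ depend on the gap in the hypothesis, and an algorithm with the second running time solves the gap problem in time $2^{o(m)}$.
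\end{proof}

\section{Ordering general distributions: a matching EPTAS}\label{sec:alg}

We now show that the lower bound of Theorem~\ref{th:eth} can be attained, up to logarithmic factors in the exponent, for supports of any size.

\begin{theorem}\label{th:alg}
There is a deterministic algorithm that, given any instance $I$ and any $\eps\in(0,\frac12]$, finds an ordering $\sigma$ with $V_\sigma\ge(1-\eps)\OPT$ in time
\[
\exp\!\big(O(\eps^{-1/2}\log^4(1/\eps))\big)\,\poly(|I|).
\]
\end{theorem}

It suffices to obtain the factor $1-28\eps$ when $\eps=4^{-h}$ for an integer $h\ge3$. If the identity ordering has value $0$, then all variables vanish. Otherwise we rescale so that this value is $1/2$, and the prophet inequality gives $1/2\le\OPT\le1$. We use the parameters
\[
L:=\eps^{-2}=2^{4h},\qquad K:=4h+1,\qquad \delta:=\frac{\sqrt\eps}{2K^2},\qquad k:=\frac{2K}\delta=\frac{4K^3}{\sqrt\eps},\qquad N:=\frac{2Kk}{\eps}+k .
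\]

\paragraph{Levels and assignments.} For $0\le j\le L$ let $t_j:=j\eps$. For $j\ge1$ define
\begin{equation}\label{eq:pij}
p_{ij}:=\min\Big\{1-\eps,\ \min_{0\le l<j}\frac{g_i(t_{l+1})}{t_j-t_l}\Big\}.
\end{equation}
The pair $(p_{ij},t_j)$ is admissible for $X_i$. For $v\ge t_j$ there is nothing to check, and for $v\in[t_l,t_{l+1}]$ with $l<j$ we have $p_{ij}(t_j-v)\le g_i(t_{l+1})\le g_i(v)$. Compute rational numbers $w_{ij}$ with
\[
-(1-\eps)\ln(1-p_{ij})\le w_{ij}\le-\ln(1-p_{ij}),
\]
and put $w_{i0}:=0$. Note that $w_{ij}\le\ln(1/\eps)\le2h$.

An \emph{assignment} $a$ places each variable $i$ at a level $a(i)\in\{0,\ldots,L\}$. We identify it with the vector $x$ given by $x_{ij}=\mathbf 1\{a(i)=j\}$. A \emph{fractional assignment} is any $x\ge0$ with $\sum_jx_{ij}=1$ for all $i$. Define
\[
W_j(x):=\sum_i\sum_{l\ge j}w_{il}x_{il},\qquad F(x):=\eps\sum_{j=1}^L\big(1-e^{-W_j(x)}\big).
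\]
By~\eqref{eq:profile}, $F(a)$ is the value of the selection of admissible pairs $(1-e^{-w_{i,a(i)}},t_{a(i)})$. So if $\sigma(a)$ lists the variables by weakly decreasing level, Lemma~\ref{lem:sel}(a) gives
\begin{equation}\label{eq:FV}
F(a)\le V_{\sigma(a)}\le1 .
\end{equation}

\paragraph{Large placements and guesses.} The \emph{size} of the placement $(i,j)$ is $w_{ij}\max(1,t_j)$. The placement is \emph{large} if its size exceeds $\delta$, and \emph{small} otherwise. For $j\ge1$, the \emph{pool} $P_j$ consists of the $\min(n,N)$ variables with the largest $w_{ij}$, with ties broken by index. A \emph{guess} is a set $G$ of at most $k$ large placements $(i,j)$, with distinct variables $i$, each satisfying $i\in P_j$.

Let $\mathcal P_G$ be the polytope of fractional assignments with $x_{ij}=1$ for $(i,j)\in G$ and $x_{ij}=0$ for all other large placements. It is nonempty, since $(i,0)$ is always small.

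\begin{algorithm}[h]
\caption{EPTAS for the optimal ordering problem}\label{alg:main}
\begin{algorithmic}
\STATE {\bf Input:} variables $X_1,\ldots,X_n$, scaled so that $1/2\le\OPT\le1$, and $\eps=4^{-h}$.
\STATE Compute the weights $w_{ij}$ and the pools $P_j$.
\FORALL{guesses $G$}
\STATE Find $x\in\mathcal P_G$ that nearly maximizes $F$ (Lemma~\ref{lem:lp}).
\STATE Round $x$ to an assignment $a_G$ (Lemma~\ref{lem:round}).
\ENDFOR
\STATE Return the ordering $\sigma(a_G)$ with the largest expected reward.
\end{algorithmic}
\end{algorithm}

The analysis has three steps. The first two are proved in Appendix~\ref{app:alg}.

\begin{lemma}\label{lem:guess}
There is an assignment $a^*$ with $F(a^*)\ge\OPT-9\eps$ whose large placements form a guess.
\end{lemma}

\begin{lemma}\label{lem:lp}
For any guess $G$, a rational $x\in\mathcal P_G$ with $F(x)\ge\max_{\mathcal P_G}F-2\eps$ can be found in time $\poly(|I|,1/\eps)$.
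\end{lemma}

The third step explains the exponent. Although small placements have size nearly $\sqrt\eps$, rounding them costs only $O(\eps)$.

\begin{lemma}\label{lem:round}
Given a rational $x\in\mathcal P_G$, an assignment $a$ with $F(a)\ge F(x)-3\eps$ can be found in time polynomial in $|I|$, $1/\eps$ and the length of $x$.
\end{lemma}
\begin{proof}
Consider the dyadic intervals $J=\{u2^s+1,\ldots,(u+1)2^s\}\subseteq\{1,\ldots,L\}$, where $0\le s\le4h$ and $u\ge0$ are integers. Each level lies in exactly $K$ of them, and each set $\{j,\ldots,L\}$ is a disjoint union of at most $K$ of them. Form a matrix $A$ with a row for each such $J$ and a column for each placement:
\[
A_{J,(i,l)}:=\begin{cases}w_{il}\max(1,t_{\min J}),&\text{if $l\in J$ and $(i,l)$ is small},\\0,&\text{otherwise.}\end{cases}
\]
Every entry is at most $\delta$, so every column sum is at most $K\delta$. Choose rational numbers $c_j$ with $|c_j-e^{-W_j(x)}|\le\eps^2$. Apply Lemma~\ref{lem:bf} to $x$, the matrix $A$ and the linear function $\sum_jc_jW_j(\cdot)$. It returns an assignment $a$ that agrees with $x$ on all large placements, since these coordinates of $x$ are integral. With $D_j:=W_j(a)-W_j(x)$, it guarantees that $\sum_jc_jD_j\ge0$ and that, for every dyadic $J$,
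\[
\Big|\sum_i\sum_{l\in J}w_{il}\big(\mathbf 1\{a(i)=l\}-x_{il}\big)\Big|\le\frac{2K\delta}{\max(1,t_{\min J})}.
\]
Summing over the intervals that make up $\{j,\ldots,L\}$ gives
\[
|D_j|\le\frac{2K^2\delta}{\max(1,t_j)}=\frac{\sqrt\eps}{\max(1,t_j)}\le1 .
\]
For $|D|\le1$ we have $1-e^{-D}\ge D-D^2$. Hence
\begin{align*}
F(a)-F(x)&=\eps\sum_je^{-W_j(x)}\big(1-e^{-D_j}\big)\\
&\ge\eps\sum_jc_jD_j-\eps L\cdot\eps^2-\eps\sum_jD_j^2\\
&\ge-\eps-\eps\sum_j\frac{\eps}{\max(1,t_j)^2}
\ \ge\ -\eps-\eps\int_0^\infty\frac{dt}{\max(1,t)^2}\ =\ -3\eps. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
Let $G$ be the set of large placements of the assignment $a^*$ in Lemma~\ref{lem:guess}. Then $a^*\in\mathcal P_G$. By~\eqref{eq:FV} and Lemmas~\ref{lem:lp} and~\ref{lem:round},
\[
V_{\sigma(a_G)}\ge F(a_G)\ge F(a^*)-5\eps\ge\OPT-14\eps\ge(1-28\eps)\OPT .
\]
There are at most $(LN+1)^k$ guesses, and each takes time $\poly(|I|,1/\eps)$. Since $LN=\poly(1/\eps)$ and $k=O(\eps^{-1/2}\log^3(1/\eps))$, the running time is as claimed.
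\end{proof}

\begin{remark}
The algorithm accesses the distributions only by evaluating the functions $g_i$, and its approximation guarantee does not use finiteness of the supports. It therefore also applies to nonnegative integrable variables in the model of~\cite{SS}, where $E[\max(X_i,v)]$ can be computed for any given $v$.
\end{remark}

\section{Conclusions and further directions}

We have shown that the optimal ordering problem has no FPTAS for $3$-point distributions unless $\mathrm P=\mathrm{NP}$, which settles the question raised in~\cite{ASZ}. Under ETH, the cost of accuracy $\eps$ is $\exp(\tilde\Theta(\eps^{-1/2}))$. In this sense three support points are already as hard as any number of them. The lower bounds also hold for the committed Pandora's box problem, which contains optimal ordering as the case of zero costs.

Two gaps remain. First, even under Gap-ETH, our bounds differ by a factor of $\log^4(1/\eps)$ in the exponent, and we do not know whether $\exp(O(\eps^{-1/2}))\poly(|I|)$ is achievable. Second, suppose that all variables share one support. There is an FPTAS if this support has three points~\cite{ASZ}, and Theorem~\ref{th:hard} rules one out for five points. The case of four common points is open.

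\begin{thebibliography}{99}
\small
\bibitem{ASZ} S.~Agrawal, J.~Sethuraman and X.~Zhang. On optimal ordering in the optimal stopping problem. In \emph{EC}, 2020. arXiv:1911.05096.
\bibitem{AJMOZ} Y.~Asahiro, J.~Jansson, E.~Miyano, H.~Ono and K.~Zenmyo. Approximation algorithms for the graph orientation minimizing the maximum weighted outdegree. \emph{J. Comb. Optim.} 22, 2011.
\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3, 1981.
\bibitem{BS} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query complexity. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{CEGMM} T.~Chakraborty, E.~Even-Dar, S.~Guha, Y.~Mansour and S.~Muthukrishnan. Approximation schemes for sequential posted pricing in multi-unit auctions. In \emph{WINE}, 2010.
\bibitem{CTV} L.~Chen, L.~Tao and J.~Verschae. Tight running times for minimum $\ell_q$-norm load balancing: beyond exponential dependencies on $1/\eps$. In \emph{SODA}, 2022. arXiv:2107.06261.
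\bibitem{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54, 2007.
\bibitem{Din16} I.~Dinur. Mildly exponential reduction from gap-3SAT to polynomial-gap label-cover. ECCC report TR16-128, 2016.
\bibitem{EKS} T.~Ebenlendr, M.~Kr\v{c}\'al and J.~Sgall. Graph balancing: a special case of scheduling unrelated parallel machines. \emph{Algorithmica} 68, 2014.
\bibitem{FLX} H.~Fu, J.~Li and P.~Xu. A PTAS for a class of stochastic dynamic programs. In \emph{ICALP}, 2018.
\bibitem{Hill} T.~P. Hill. Prophet inequalities and order selection in optimal stopping problems. \emph{Proc. Amer. Math. Soc.} 88, 1983.
\bibitem{HH} T.~P. Hill and A.~Hordijk. Selection of order of observation in optimal stopping problems. \emph{J. Appl. Probab.} 22, 1985.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
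\bibitem{KLRTVV} R.~M. Karp, F.~T. Leighton, R.~L. Rivest, C.~D. Thompson, U.~V. Vazirani and V.~V. Vazirani. Global wire routing in two-dimensional arrays. \emph{Algorithmica} 2, 1987.
\bibitem{KMS} Y.~Kawase, K.~Makino and K.~Seimi. Optimal composition ordering problems for piecewise linear functions. arXiv:1601.05480, 2016.
\bibitem{KS} U.~Krengel and L.~Sucheston. On semiamarts, amarts, and processes with finite value. In \emph{Probability on Banach Spaces}, 1978.
\bibitem{LPPSS} A.~Liu, R.~Paes Leme, M.~P\'al, J.~Schneider and B.~Sivan. Variable decomposition for prophet inequalities and optimal ordering. In \emph{EC}, 2021. arXiv:2004.10163.
\bibitem{MR} P.~Manurangsi and P.~Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. In \emph{ICALP}, 2017.
\bibitem{Marx} D.~Marx. On the optimality of planar and geometric approximation schemes. In \emph{FOCS}, 2007.
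\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.} 43, 1991.
\bibitem{PT} B.~Peng and Z.~G. Tang. Order-selection prophet inequality (almost) goes i.i.d. arXiv:2610.34892, 2026.
\bibitem{SC} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Ann. Probab.} 12, 1984.
\bibitem{SS} D.~Segev and S.~Singla. Efficient approximation schemes for stochastic probing and selection-stopping problems. arXiv:2007.13121. Conference version in \emph{EC}, 2021.
\bibitem{TY} Y.~Teng and Z.~Yang. Computational hardness of online stochastic matching. arXiv:2611.23157, 2026.
\end{thebibliography}

\appendix

\section{Missing proof from Section~\ref{sec:hard}}\label{app:orient}

\begin{proof}[Proof of Proposition~\ref{prop:orient}]
We first normalize the formula. Repeat literals so that every clause has exactly three occurrences. Then add clauses $(x\vee x\vee\bar x)$ or $(x\vee\bar x\vee\bar x)$, which are always true, until each variable $x$ has the same number $k_x\ge1$ of positive and negative occurrences. These steps preserve satisfiability and change $\mu$, $\gamma$ and $\Delta$ by constant factors only. We keep the same letters for the new parameters. If there are $\nu$ variables, then $\sum_x2k_x=3\mu$. So $\mu$ is even and $2\nu\le3\mu$.

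The low vertices are the $2\nu$ literals and one \emph{sink}. The high vertices are the $\nu$ variables and the $\mu$ clauses. There are three kinds of edges.
\begin{itemize}
\item The vertex of the variable $x$ is joined to each of its two literals by a \emph{heavy} edge of size $k_x$.
\item Each occurrence of a literal in a clause gives an edge of size $1$ between them.
\item Each clause is joined to the sink by two edges of size $1$.
\end{itemize}
The variable $x$ and both of its literals have target $k_x$. Each clause has target $3$, and the sink has target $\mu/2$. The sizes add up to $S=3\mu+3\mu+2\mu=8\mu$, and the targets add up to $\frac92\mu+3\mu+\frac12\mu=8\mu$. There are $2\nu+5\mu$ edges, a number between $5\mu$ and $8\mu$. There are $L=3\nu+\mu+1\le6\mu$ vertices.

Suppose that the formula has a satisfying assignment. Each true literal takes its heavy edge and gives its unit edges to the clauses. Each false literal takes its $k_x$ unit edges and gives its heavy edge to the variable. All literals and variables now meet their targets. A clause that has received $t\in\{1,2,3\}$ edges takes $3-t$ of its two sink edges, and the sink takes the rest. All clauses meet their targets. So does the sink, because the loads and the targets have the same sum.

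Now suppose that the formula is $\gamma$-unsatisfiable, and fix an orientation. Set $x$ to true exactly when the positive literal of $x$ holds its heavy edge. Consider a clause falsified by this assignment. If it holds no edge from a literal, then its load is at most $2$ and it is wrong. Otherwise it holds an edge from a false literal, of some variable $x$. If the vertex of $x$ is not wrong, it holds exactly one heavy edge, and this must be the edge of the false literal. That literal then lacks both its heavy edge and one of its unit edges, so it is wrong.

In every case we can charge the falsified clause to a wrong vertex: the clause itself, one of its literals, or one of its variables. No vertex is charged more than $\Delta$ times. Hence at least $\gamma\mu/\Delta\ge\gamma L/(6\Delta)$ vertices are wrong, and any positive rational $\beta\le\gamma/(6\Delta)$ will do.
\end{proof}

\section{Analysis of Algorithm~\ref{alg:main}: Proofs of Lemmas~\ref{lem:guess} and~\ref{lem:lp}}\label{app:alg}

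We build the assignment of Lemma~\ref{lem:guess} in three stages. We move an optimal selection onto the grid, bound its total size, and then move its large placements into the pools.

\begin{claim}\label{cl:grid}
Some assignment $a$ has $F(a)\ge\OPT-6\eps$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:sel}(b), some selection of admissible pairs $(p_i,r_i)$ has value $M=\OPT\le1$. Let $H:=\{i:r_i>t_L\}$, where $t_L=1/\eps$, and let $T:=\sum_{i\in H}p_ir_i$. By Markov's inequality, the $Y_i$ with $i\in H$ are all zero with probability at least $1-\eps$. The events that exactly one of them is nonzero therefore give $M\ge(1-\eps)T$, so $T\le2$. If $M'$ is the value of the pairs outside $H$, then $M\le M'+T$.

For $i\in H$, replace $(p_i,r_i)$ by $(\eps p_ir_i,t_L)$. The new probabilities sum to $\eps T\le2\eps$. Each new pair is admissible, because the product of its two entries is unchanged and its probability has not decreased. By considering the events that none, or exactly one, of the new variables is nonzero, we see that the new value is at least $(1-2\eps)(M'+T)\ge(1-2\eps)M$. From now on $(p_i,r_i)$ denotes the modified selection, in which $r_i\le t_L$ for all $i$.

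Let $a(i)$ be the largest $j\ge1$ with $t_j\le r_i-\eps$, or $0$ if there is none. Replacing each $r_i$ by $t_{a(i)}$ lowers it by at most $2\eps$, and so lowers the value by at most $2\eps$. If $j=a(i)\ge1$ and $0\le l<j$, admissibility gives
\[
g_i(t_{l+1})\ge p_i(r_i-t_{l+1})\ge p_i(t_j-t_l).
\]
By~\eqref{eq:pij}, $p_{ij}\ge\min(1-\eps,p_i)\ge(1-\eps)p_i$. By concavity of $1-e^{-z}$ and the choice of $w_{ij}$,
\[
1-e^{-w_{ij}}\ge(1-\eps)p_{ij}\ge(1-2\eps)p_i .
\]
Variables at level $0$ contribute nothing, whatever their probabilities. So Lemma~\ref{lem:thin} gives $F(a)\ge(1-2\eps)\big((1-2\eps)M-2\eps\big)\ge\OPT-6\eps$.
\end{proof}

\begin{claim}\label{cl:size}
Some assignment $a$ has $F(a)\ge\OPT-8\eps$ and placements of total size at most $2K$.
\end{claim}
\begin{proof}
Start from the assignment $a$ of Claim~\ref{cl:grid}. Let $a'$ agree with $a$ on the variables with $t_{a(i)}>2$ and place all others at level $0$. Then $W_j(a')=W_1(a')$ for the $2/\eps$ levels $j\ge1$ with $t_j\le2$. By~\eqref{eq:FV}, $2(1-e^{-W_1(a')})\le F(a')\le1$, so $W_j(a')\le\ln2$ for all $j\ge1$. Since $z\le2(1-e^{-z})$ on $[0,1]$, these variables have total size
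\[
\sum_iw_{i,a'(i)}t_{a'(i)}=\eps\sum_{j=1}^LW_j(a')\le2F(a')\le2 .
\]

List the variables with $0<t_{a(i)}\le2$ by weakly decreasing level. Keep the shortest initial segment of total weight at least $2h$, or the whole list if there is no such segment, and move the rest to level $0$. Each weight is at most $2h$, so the kept variables have total weight at most $4h$ and total size at most $8h$. The total size of all placements is now at most $8h+2=2K$.

If $W_j$ has changed, then some moved variable had level at least $j$. In that case $t_j\le2$, the whole kept segment has level at least $j$, and the new $W_j$ is at least $2h$. So $F$ has dropped by at most $(2/\eps)\cdot\eps\, e^{-2h}\le2\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guess}]
Take $a$ from Claim~\ref{cl:size}. It has at most $2K/\delta=k$ large placements. Call a variable \emph{light} if its placement in $a$ has size at most $\eps/k$. At most $2Kk/\eps$ variables are not light. Light variables have small placements, because $\eps/k\le\delta$.

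Suppose that $(i,j)$ is a large placement of $a$ with $i\notin P_j$. Then $|P_j|=N$, so $P_j$ contains at least $N-2Kk/\eps=k$ light variables. We can therefore choose greedily, for every such placement, a light \emph{substitute} $i'\in P_j$, with all substitutes distinct.

First move all substitutes to level $0$. Since $1-e^{-z}$ is $1$-Lipschitz for $z\ge0$, removing a placement $(i',l)$ lowers $F$ by at most $w_{i'l}t_l$, which is at most its size. The total loss is thus at most $k\cdot\eps/k=\eps$. Next, for each placement $(i,j)$ as above, move $i$ to level $0$ and its substitute $i'$ to level $j$. By the definition of the pool, $w_{i'j}\ge w_{ij}$, so $F$ does not decrease. The resulting assignment $a^*$ has at most $k$ large placements, all of them use variables from the corresponding pools, and $F(a^*)\ge\OPT-9\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
For $\alpha\in\{0,\eps^2,2\eps^2,\ldots,1\}$ let $T_\alpha(z):=1-\alpha+\alpha\ln\alpha+\alpha z$, with $0\ln0=0$. For $\alpha>0$ this is the tangent to $1-e^{-z}$ of slope $\alpha$, and $T_0=1$. So $T_\alpha(z)\ge1-e^{-z}$ for all $\alpha$. Given $z\ge0$, let $\alpha$ be $e^{-z}$ rounded down to a multiple of $\eps^2$. Then $\alpha\ln\alpha+\alpha z\le0$, so
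\[
T_\alpha(z)-(1-e^{-z})\le e^{-z}-\alpha\le\eps^2 .
\]
Obtain $\hat T_\alpha$ by raising the constant term of $T_\alpha$ by at most $\eps^2$ to a rational number with $O(\log(1/\eps))$ bits. Then $f(z):=\min_\alpha\hat T_\alpha(z)$ lies between $1-e^{-z}$ and $1-e^{-z}+2\eps^2$ for all $z\ge0$. Consequently $\eps\sum_jf(W_j(x))$ lies between $F(x)$ and $F(x)+2\eps^3L=F(x)+2\eps$. Maximizing it over $\mathcal P_G$ is the linear program
\[
\max\ \eps\sum_{j=1}^Ly_j\quad\text{subject to}\quad x\in\mathcal P_G,\quad y_j\le\hat T_\alpha(W_j(x))\ \text{ for all }j,\alpha,
\]
which has size $\poly(|I|,1/\eps)$. An optimal solution gives the required $x$.
\end{proof}

\section{Auxiliary lemmas}

\begin{lemma}\label{lem:perturb}
If $|E[\max(X_i,v)]-E[\max(X_i',v)]|\le\xi$ for all $i$ and all $v\ge0$, then for every ordering the optimal rewards from $(X_i)$ and from $(X_i')$ differ by at most $n\xi$.
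\end{lemma}
\begin{proof}
The map $v\mapsto E[\max(X,v)]$ is $1$-Lipschitz, so each step of~\eqref{eq:dp} adds at most $\xi$ to the difference.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $0\le\alpha\le1$. If each $p_i$ in a selection of value $M$ is replaced by a probability $p_i'\ge\alpha p_i$, then the new value is at least $\alpha M$.
\end{lemma}
\begin{proof}
The value is nondecreasing in each probability, so we may assume $p_i'=\alpha p_i$. The new variables can be obtained by keeping each $Y_i$ independently with probability $\alpha$ and setting it to zero otherwise. Given the $Y_i$, the largest one is kept with probability $\alpha$.
\end{proof}

The last lemma is a standard form of the rounding argument of~\cite{BF,KLRTVV}. We include a proof of the version that we need.

\begin{lemma}\label{lem:bf}
Let $x$ be a rational fractional assignment and $c$ a rational vector. Let $A$ be a nonnegative rational matrix whose column sums are at most $\Lambda>0$. In polynomial time one can find an integral assignment $\hat x$ that agrees with $x$ on every integral coordinate of $x$ and satisfies
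\[
c\cdot\hat x\ge c\cdot x\qquad\text{and}\qquad\|A(\hat x-x)\|_\infty\le2\Lambda .
\]
\end{lemma}
\begin{proof}
We modify $x$ in rounds, never changing a coordinate that is $0$ or $1$. Suppose that $f>0$ coordinates are currently fractional. A variable $i$ that has a fractional coordinate has at least two, so there are at most $f/2$ such variables. Call a row of $A$ \emph{active} if its entries in the fractional columns sum to more than $2\Lambda$. All entries in these columns sum to at most $f\Lambda$, so fewer than $f/2$ rows are active.

Hence there is a nonzero vector $d$, supported on the fractional coordinates, with $\sum_jd_{ij}=0$ for every $i$ and with $Ad$ zero in every active row. Changing its sign if necessary, we may assume $c\cdot d\ge0$. Move along $d$ until another coordinate reaches $0$ or $1$. The point remains a fractional assignment, $c\cdot x$ does not decrease, and $f$ drops.

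A row does not change while it is active. Once it is inactive, it can change in total by at most the sum of its entries in the columns that are then fractional, which is at most $2\Lambda$. Finally, Cramer's rule lets us choose each $d$ integral and of length polynomial in that of $A$. Each round multiplies the common denominator of the current point by at most $\|d\|_\infty$, so all numbers keep polynomial length.
\end{proof}

\end{document}
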